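\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bzero}{\bm{0}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\indicator}[1]{\mathbf{1}\{#1\}}

\title{\bf A Two-Population Proof of the Identification Theorem\\ for Counterfactual Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A counterfactual loss scores a decision using all of a unit's potential
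outcomes, although the data reveal only one of them. Koch and Imai proved
that, under strong ignorability, such a loss yields identifiable risk
differences exactly when it is additive in the potential outcomes, up to a
term that does not involve the decision. Their proof uses the kernel and row
space of a marginalization matrix. We give a proof that requires no lemma,
no linear algebra, and no induction. We write down two populations that
produce the same data in a randomized experiment, by adapting a classical
mixture identity from expected utility theory. The equation stating that
their risk differences agree is itself the additive representation. The
weights are therefore explicit, and the proof applies to arbitrary outcome
spaces, including continuous ones.
\end{abstract}

\section{Introduction}

In the decision theory of \citet{wald1950}, a policy is judged by its
expected loss. When the theory is applied to treatment choice
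\citep{manski2004}, the loss ordinarily involves the chosen decision $d$ and
the potential outcome $Y(d)$ that follows from it. \citet{koch2025} let it
depend on the whole vector $Y(\cD)=(Y(0),\ldots,Y(K-1))$, where $K$ is the
number of available decisions. Their main result, Theorem~2, determines when
the data suffice to compare policies under such a loss. Risk differences are
identifiable under strong ignorability if and only if
\[
  \ell(d;\by,\bx)=\varpi(\by,\bx)+\sum_{k=0}^{K-1}\omega_k(d,y_k,\bx)
\]
for some bounded measurable functions $\varpi$ and $\omega_k$, where $\bx$
denotes covariates.

The substantive direction is necessity, which the original proof establishes
in four steps. It encodes marginalization as a matrix and describes the
kernel (their Lemma~3). It then perturbs an interior point of the simplex to
show that loss contrasts are orthogonal to this kernel, and uses duality to
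place them in the row space (their Lemma~4). This gives weights separately
for each $\bx$, and the last step is to choose them boundedly and measurably
in $\bx$.

In this paper, we replace these steps with a single comparison of two
populations. We first display the comparison for two and three decisions
(Section~\ref{sec:examples}), and then state the general theorem
(Section~\ref{sec:identification}). The comparison expresses each weight
through four values of the loss, so boundedness and measurability need no
separate argument. It also makes no use of the finiteness of the outcome
space, and so covers the continuous outcomes that \citet{koch2025} leave for
future work. Finally, it gives a closed-form test of additivity
(Section~\ref{sec:verification}). The complete proof of the theorem is in
Appendix~\ref{app:main} and invokes no outside result.

\paragraph{Related Literature.}
For binary decisions and outcomes, \citet{li2019} give a sufficient
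condition for identification, called gain equality. The general theorem is
due to \citet{koch2025}, from whom we also borrow three devices: a degenerate
covariate, uniform assignment, and the loss of a reference decision as the
intercept. Later work builds on their result. \citet{imai2026} apply it to
pretrial risk assessment, and \citet[Theorem~2]{koch2026support} obtain a
version for restricted supports by appeal to the original paper.
\citet[Theorem~3]{koch2026axiom} characterize additive utilities through
preferences when the covariate space is finite. That is a different
statement, and we have not compared its proof with ours.

The closest ideas come from utility theory. \citet{fishburn1965} showed that
an expected utility on a product set is additive when gambles with the same
marginals are regarded as equivalent. The textbook proof
\citep[Chapter~11]{fishburn1970} detaches one coordinate at a time using
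even-chance gambles and sums the resulting equations. Carried over to the
present problem, it would take $K-1$ comparisons and a telescoping sum. We
instead use the $K$-term mixture from the standard derivation of
state-dependent expected utility in the model of \citet{anscombe1963}; see
\citet[Chapter~13]{fishburn1970} and \citet[Chapter~7]{kreps1988}. This
mixture identity is not ours. Our contribution is to read its two sides as
populations with the same observed data, so that one application of the
definition of identifiability proves necessity. For sufficiency, we use
ordinary inverse probability weighting \citep{horvitz1952}.

\section{Illustrative Examples}\label{sec:examples}

Both examples omit covariates and assign the decision uniformly at random.

\subsection{Binary Decisions}

Let the outcome be binary. In one population, half of the units have
$(Y(0),Y(1))=(1,1)$ and half have $(0,0)$. In another, half have $(1,0)$ and
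half have $(0,1)$. Under either decision, the outcome is a fair coin flip in
both populations, so the experiment cannot tell them apart. Write
$a(\by)=\ell(1;\by)-\ell(0;\by)$. If the risk difference $\E[a(Y(\cD))]$ is
identifiable, then
\begin{equation}\label{eq:binary}
  a(1,1)+a(0,0)=a(1,0)+a(0,1),
\end{equation}
which says that $a$ is additive. \citet[Section~6.2]{koch2025} derive this
restriction from a linear system and then interpret it using these two
populations. We take the populations as the starting point.

\subsection{Trichotomous Decisions}

\begin{table}[t]
\centering
\begin{tabular}{c ccc c ccc}
\toprule
 & \multicolumn{3}{c}{\textbf{Concentrated}} & & \multicolumn{3}{c}{\textbf{Dispersed}}\\
\cmidrule{2-4}\cmidrule{6-8}
Type $J$ & $Y(0)$ & $Y(1)$ & $Y(2)$ & & $Y(0)$ & $Y(1)$ & $Y(2)$\\
\midrule
$0$ & $y_0$ & $y_1$ & $y_2$ & & $y_0$ & $0$ & $0$\\
$1$ & $0$ & $0$ & $0$ & & $0$ & $y_1$ & $0$\\
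$2$ & $0$ & $0$ & $0$ & & $0$ & $0$ & $y_2$\\
\bottomrule
\end{tabular}
\caption{Two populations, each with three equally likely types. Moving
entries within a column does not change the distribution of the observed
data.}
\label{tab:populations}
\end{table}

With three decisions, fix any vector $(y_0,y_1,y_2)$ and consider
Table~\ref{tab:populations}. The concentrated population gives the whole
vector to one type, while the dispersed population spreads it along the
diagonal. Corresponding columns contain the same entries, so the two
populations again produce the same data. Any loss contrast $a$ with an
identifiable mean must therefore satisfy
\[
  a(y_0,y_1,y_2)+2a(0,0,0)=a(y_0,0,0)+a(0,y_1,0)+a(0,0,y_2).
\]
Each term on the right involves just one potential outcome, so $a$ is
additive.

For instance, suppose that decision~$2$ is penalized whenever some milder
decision would have succeeded, so that
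$\ell(d;\by)=\indicator{d=2}\max(y_0,y_1)$. At $\by=(1,1,1)$, the risk
difference between decisions $2$ and $0$ is $1/3$ in the concentrated
population and $2/3$ in the dispersed one. Hence it is not identifiable. If
we replace $\max(y_0,y_1)$ with $y_0+y_1$, both values equal $2/3$.

\section{Identification under Strong Ignorability}\label{sec:identification}

We now recall the framework of \citet{koch2025} and state the theorem.

\subsection{Setup}

Each unit has covariates $\bX\in\cX$, a decision
$D\in\cD=\{0,\ldots,K-1\}$ with $K\ge2$, and potential outcomes
$Y(\cD)\in\cY^{\cD}$. We let $\cX$ and $\cY$ be arbitrary nonempty
measurable spaces, fix one element of $\cY$, and call it $0$. The original
setting is the special case $\cY=\{0,\ldots,M-1\}$. We write $\Delta(\cD)$
for the set of distributions on $\cD$.

\begin{assumption}[Consistency]\label{ass:consistency}
The outcome that we observe is $Y=Y(D)$.
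\end{assumption}

\begin{assumption}[Strong Ignorability; \citealp{rosenbaum1983}]\label{ass:ignorability}
For some measurable $e:\cX\to\Delta(\cD)$ and every $k\in\cD$, we have
$P(D=k\mid Y(\cD),\bX)=e(k;\bX)>0$ almost surely.
\end{assumption}

Let $\cP$ consist of all laws $P$ of $(D,Y(\cD),\bX)$ that satisfy
Assumption~\ref{ass:ignorability}, and let $Q_P$ be the law of the observed
vector $(D,Y,\bX)$ under $P$.

\begin{definition}[Identifiability]\label{def:identifiability}
A function $\theta:\cP\to\R$ is identifiable if $Q_{P_1}=Q_{P_2}$ implies
$\theta(P_1)=\theta(P_2)$ for all $P_1,P_2\in\cP$.
\end{definition}

\subsection{Counterfactual Risk and Additivity}

A \emph{counterfactual loss} is a measurable map
$\ell:\cD\times\cY^{\cD}\times\cX\to\R$.

\begin{assumption}[Bounded Loss]\label{ass:bounded}
The function $\ell$ is bounded.
\end{assumption}

A possibly randomized \emph{policy} is a measurable map
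$\pi:\cX\to\Delta(\cD)$, and its \emph{counterfactual risk} is
\[
  R_P(\pi;\ell)=\E_P\Big[\sum_{d\in\cD}\pi(d;\bX)\,\ell(d;Y(\cD),\bX)\Big].
\]

\begin{definition}[Additive Loss]\label{def:additive}
The loss $\ell$ is additive if there are a bounded measurable intercept
$\varpi:\cY^{\cD}\times\cX\to\R$ and bounded measurable weights
$\omega_k:\cD\times\cY\times\cX\to\R$ such that, for all $(d,\by,\bx)$,
\[
  \ell(d;\by,\bx)=\varpi(\by,\bx)+\sum_{k\in\cD}\omega_k(d,y_k,\bx).
\]
\end{definition}

\subsection{Nonparametric Identification}

Let $\bzero=(0,\ldots,0)\in\cY^{\cD}$, and let $\iota_k(y)$ be the vector
with $y$ in position $k$ and $0$ elsewhere. Define the loss contrast
\[
  a_d(\by,\bx)=\ell(d;\by,\bx)-\ell(0;\by,\bx).
\]
The first assertion below is Theorem~2 of \citet{koch2025}, without the
requirement that $\cY$ be finite.

\begin{theorem}[Identification of Risk Differences]\label{thm:main}
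Let Assumptions~\ref{ass:consistency}--\ref{ass:bounded} hold. Then
$R_P(\pi;\ell)-R_P(\rho;\ell)$ is identifiable for all policies $\pi$ and
$\rho$ if and only if $\ell$ is additive. In that case, one may take
\begin{equation}\label{eq:weights}
  \varpi(\by,\bx)=\ell(0;\by,\bx),\qquad
  \omega_k(d,y,\bx)=a_d(\iota_k(y),\bx)-\frac{K-1}{K}\,a_d(\bzero,\bx).
\end{equation}
\end{theorem}

See Appendix~\ref{app:main} for the proof. Necessity comes from the
$K\times K$ version of Table~\ref{tab:populations}, which gives
\begin{equation}\label{eq:key}
  a_d(\by,\bx)+(K-1)\,a_d(\bzero,\bx)=\sum_{k\in\cD}a_d(\iota_k(y_k),\bx).
\end{equation}
Equation~\eqref{eq:weights} merely rearranges this identity.

The same comparison settles when the risk itself is identifiable, which
recovers Corollary~2 of \citet{koch2025}.

\begin{corollary}[Identification of the Risk]\label{cor:exact}
Let Assumptions~\ref{ass:consistency}--\ref{ass:bounded} hold. Then
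$R_P(\pi;\ell)$ is identifiable for all policies $\pi$ if and only if $\ell$
has an additive representation with $\varpi=0$.
\end{corollary}

See Appendix~\ref{app:exact} for the proof.

\begin{remark}[Nondegenerate Populations]
The failure of identification is not confined to populations with few types.
Mix each of our two populations, with weight $\epsilon\in(0,1)$, into a
common law of $(Y(\cD),\bX)$, and keep the assignment uniform. The observed
laws still agree, and the gap between the risk differences is multiplied by
$\epsilon$. A non-additive loss therefore has counterexamples arbitrarily
close, in total variation, to any law of potential outcomes and covariates.
\end{remark}

\section{Closed-Form Verification of Additivity}\label{sec:verification}

\citet[Section~6]{koch2025} test additivity by asking whether a linear
system has a solution. Equation~\eqref{eq:key} gives the solvability
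conditions directly, for any number of decisions and outcomes.

\begin{corollary}[Test of Additivity]\label{cor:test}
A bounded counterfactual loss is additive if and only if
Equation~\eqref{eq:key} holds for every $\bx$, every $d\ne0$, and every
$\by$ with at least two nonzero coordinates. If $|\cY|=M<\infty$, these are
$(K-1)\{M^K-1-K(M-1)\}$ linearly independent restrictions on the loss for
each $\bx$.
\end{corollary}

See Appendix~\ref{app:test} for the proof. When $K=M=2$, the only
restriction is Equation~\eqref{eq:binary}. Whenever a restriction fails, the
two populations built from that $\by$ and $\bx$ are an explicit
counterexample to identification.

\section{Concluding Remarks}

We have shown that the necessity of additivity follows from one pair of
observationally equivalent populations for each value of $(\by,\bx)$. The
same pair supplies the weights and a test of additivity.

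The construction needs $\bzero$ and the vectors $\iota_k(y_k)$ to be
admissible potential outcomes, as they are in the model of
Theorem~\ref{thm:main}. Under a general support restriction they may not be,
and our proof does not replace linear algebra in the setting of
\citet{koch2026support}. We have also kept the set of decisions finite.

\appendix
\bigskip
\begin{center}
\Large Supplementary Appendix
\end{center}

\section{Mathematical Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\paragraph{Sufficiency.}
Let $\ell$ be additive, and put
$g_k(y,\bx)=\sum_{d}\{\pi(d;\bx)-\rho(d;\bx)\}\,\omega_k(d,y,\bx)$. Since
$\pi$ and $\rho$ both sum to one, the intercept cancels, and
\[
  R_P(\pi;\ell)-R_P(\rho;\ell)
  =\sum_{k\in\cD}\E_P[g_k(Y(k),\bX)]
  =\sum_{k\in\cD}\E_P\left[\frac{\indicator{D=k}}{e(k;\bX)}\,g_k(Y,\bX)\right].
\]
The second equality holds because $Y=Y(k)$ when $D=k$, the function $g_k$ is
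bounded, and the nonnegative variable $\indicator{D=k}/e(k;\bX)$ has mean one
given $(Y(\cD),\bX)$. As $e(k;\bX)=P(D=k\mid\bX)$ almost surely, the last
expression is determined by $Q_P$.

\paragraph{Necessity.}
Suppose that risk differences are identifiable, and fix $d$, $\by$, and
$\bx$. Let $D$ and $J$ be independent and uniform on $\cD$, and let
$\bX=\bx$. Define two laws of $(D,Y(\cD),\bX)$ by
\[
  P_1:\quad Y(\cD)=\begin{cases}\by & \text{if } J=0,\\
                               \bzero & \text{if } J\ne0,\end{cases}
  \qquad\qquad
  P_2:\quad Y(\cD)=\iota_J(y_J).
\]
Both belong to $\cP$, with $e\equiv1/K$. Given $D=k$, under either law, $Y$
is set to $y_k$ with probability $1/K$ and to $0$ otherwise. Hence
$Q_{P_1}=Q_{P_2}$.

The risk difference between always choosing $d$ and always choosing $0$ is
$\E_P[a_d(Y(\cD),\bX)]$. It must take the same value under $P_1$ and $P_2$,
so
\[
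  \frac1K\,a_d(\by,\bx)+\frac{K-1}{K}\,a_d(\bzero,\bx)
  =\frac1K\sum_{k\in\cD}a_d(\iota_k(y_k),\bx).
\]
This is Equation~\eqref{eq:key}. With $\varpi$ and $\omega_k$ as in
Equation~\eqref{eq:weights}, it reads
$\ell(d;\by,\bx)-\varpi(\by,\bx)=\sum_k\omega_k(d,y_k,\bx)$. These functions
are bounded and measurable because $\ell$ is. Since $(d,\by,\bx)$ was
arbitrary, $\ell$ is additive. \qed

\subsection{Proof of Corollary~\ref{cor:exact}}\label{app:exact}

If $\varpi=0$, the first display of Appendix~\ref{app:main} holds for
$R_P(\pi;\ell)$ alone, with
$g_k(y,\bx)=\sum_d\pi(d;\bx)\,\omega_k(d,y,\bx)$. Conversely, if the risk of
always choosing $d$ is identifiable, comparing $P_1$ and $P_2$ gives
Equation~\eqref{eq:key} with $\ell(d;\cdot,\cdot)$ in place of $a_d$. We may
then take $\varpi=0$ and
$\omega_k(d,y,\bx)=\ell(d;\iota_k(y),\bx)-\frac{K-1}{K}\ell(d;\bzero,\bx)$.
\qed

\subsection{Proof of Corollary~\ref{cor:test}}\label{app:test}

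Appendix~\ref{app:main} shows that additivity implies identifiability, that
identifiability implies Equation~\eqref{eq:key} for all $(d,\by,\bx)$, and
that this in turn implies additivity. The equation holds automatically if
$d=0$ or if $\by$ has at most one nonzero coordinate. When $|\cY|=M$, there
are $1+K(M-1)$ such vectors, which gives the count. Each remaining equation
contains a value $\ell(d;\by,\bx)$ that occurs in no other, so the equations
are linearly independent. \qed

\end{document}
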